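# The loop algebra correspondence for arbitrary affine group schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Allison, Berman, Faulkner and Pianzola, and later Elduque, classified graded-central-simple algebras, graded by an abelian group, as loop algebras of central simple algebras and their twists. Such a grading is an action of a diagonalizable group scheme. We extend the classification to every affine group scheme $G$, over every field, for algebras of any dimension satisfying no prescribed identities. The loop algebra is replaced by the smallest invariant ideal of an induced algebra. Non-affine homogeneous spaces occur, and we determine which central simple algebras can appear over them.

## 1. Introduction

Let $k$ be a field and $G$ an affine group scheme over $k$, not necessarily smooth or of finite type. A *$G$-module* is an $\mathcal O(G)$-comodule, and $\operatorname{Rep}G$ is the category of finite-dimensional ones. Algebras need not be associative, unital or finite-dimensional. The *centroid* $C(B)$ of an algebra $B$ consists of the linear maps commuting with all left and right multiplications. A simple algebra is *central simple* if its centroid is the base field.

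A *$G$-algebra* $B$ is a $G$-module with an equivariant product. It is *$G$-simple* if $BB\ne0$ and its only $G$-stable ideals ($G$-ideals) are $0$ and $B$. The equivariant elements of $C(B)$ then form a field. If this field is $k$, we call $B$ *$G$-central-simple*. Taking this field as the base field reduces the study of $G$-simple algebras to the central case.

### 1.1. Known results

A grading by an abelian group $\Lambda$ is an action of $D(\Lambda)=\operatorname{Spec}k[\Lambda]$. The Correspondence Theorem [ABFP, Theorem 7.1.1] says that the graded-central-simple algebras with centroid $k[\Delta]$, for a subgroup $\Delta\subseteq\Lambda$, are the loop algebras
$$L_\pi(A)=\bigoplus_{\lambda\in\Lambda}A^{\pi(\lambda)}\otimes z^\lambda ,\qquad \pi:\Lambda\to\Lambda/\Delta,$$
of $\Lambda/\Delta$-graded central simple algebras $A$. Here $A$ is unique up to a twist by a character of $\Delta$. It is finite-dimensional exactly when $L_\pi(A)$ is finitely generated over its centroid. Elduque [El, Theorem 5.2] removed the assumption on the centroid by allowing cocycle twists. This settles the case of diagonalizable $G$.

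For other groups, the closest results I know are the following.

* For finite groups, Etingof [Et] describes equivariantly simple algebras over operads as induced algebras.
* Coulembier and Sherman [CS, Theorem B(1)], extending work of Magid, treat arbitrary $G$ over an algebraically closed field, for *commutative associative unital* algebras. After extension of scalars, the $G$-simple ones are the algebras $\mathcal O(G)^H$ for which $\operatorname{ind}_H^G$ is exact.
* For algebraic groups over an algebraically closed field acting on associative unital algebras, Lorenz [Lo, Theorem 1], extending work of Mœglin–Rentschler and Vonessen, proves that the rational ideals lying over a $G$-rational ideal form one orbit. This is a conjugacy theorem. It does not reconstruct the algebra from a quotient.

The new result here is the full correspondence, with no restriction on $G$, the field, or the algebra.

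### 1.2. The construction

To allow homogeneous spaces without rational points, we use Tannakian language [DM, De]. Tensor functors are $k$-linear and symmetric.

A *base* is a Tannakian category $\mathcal T$ over $k$ with an exact tensor functor $F:\operatorname{Rep}G\to\mathcal T$ such that every object of $\mathcal T$ is a subquotient of some $FV$. Extend $F$ to ind-objects, and let
$$\Gamma:\operatorname{Ind}\mathcal T\longrightarrow\{G\text{-modules}\}$$
be its right adjoint.

The main example is $\mathcal T=\operatorname{Rep}H$ for a closed subgroup scheme $H\subseteq G$. Then $F$ is restriction and $\Gamma=\operatorname{ind}_H^G$.

An algebra $A$ in $\operatorname{Ind}\mathcal T$ is *central simple* if $\omega A$ is a central simple $K$-algebra, where $\omega$ is a fibre functor over a field $K\supseteq k$. The choice of $\omega$ does not matter. Any two fibre functors become isomorphic over a common extension [De, 1.13], and central simplicity is preserved and reflected by field extension [Jac, X.1].

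The module $\Gamma(A)$ is a $G$-algebra. Put
$$S(A)=\bigcap_{W\twoheadrightarrow\mathbf 1}\operatorname{im}\big(\Gamma(W\otimes A)\to\Gamma(A)\big),\qquad L(A)=S(A)\,S(A).$$
The intersection runs over all epimorphisms onto the unit object in $\mathcal T$. A product of subspaces means the span of the products.

Call $A$, or the triple $(\mathcal T,F,A)$, *admissible* if $A$ is central simple and $S(A)\neq0$. Two triples are *equivalent* if there is a tensor equivalence $\Phi:\mathcal T\to\mathcal T'$ with $\Phi F\cong F'$ as tensor functors and $\Phi A\cong A'$ as algebras.

### 1.3. Results

**Theorem 1.** *Let $G$ be any affine group scheme over any field.*

1. *If $(\mathcal T,F,A)$ is admissible, then $L(A)$ is $G$-central-simple. It is the smallest nonzero $G$-ideal of $\Gamma(A)$, and its centroid is $\Gamma(\mathbf 1)$.*
2. *Every $G$-central-simple algebra is isomorphic to $L(A)$ for some admissible triple.*
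3. *Two admissible triples give isomorphic $G$-algebras if and only if they are equivalent.*
4. *For admissible $A$, the algebra $L(A)$ is finitely generated over its centroid if and only if $A$ is finite-dimensional, that is, $A\in\mathcal T$.*

When $\mathcal T=\operatorname{Rep}H$, we speak of an admissible *pair* $(H,A)$ and write $L_H^G(A)$. Call $(H,A)$ and $(H',A')$ *similar* if there is a closed subscheme $T\subseteq G$ which, under multiplication, is a right $H$-torsor and a left $H'$-torsor, and
$$A'\cong T\times^HA:=(\mathcal O(T)\otimes A)^H$$
as $H'$-algebras. For $T=gH$ with $g\in G(k)$, this is conjugation of the pair by $g$.

**Theorem 2.**

1. *Let $B$ be $G$-central-simple. Up to isomorphism of $H$-algebras, the admissible pairs $(H,A)$ with $L_H^G(A)\cong B$ are exactly the pairs $(\operatorname{Stab}_G(P),B/P)$, where $P$ is an ideal and $B/P$ is central simple over $k$.*
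2. *Two admissible pairs give isomorphic $G$-algebras if and only if they are similar.*
3. *If $k$ is algebraically closed, then $(H,A)\mapsto L_H^G(A)$ is a bijection from $G(k)$-conjugacy classes of admissible pairs to isomorphism classes of $G$-central-simple algebras.*

The last theorem makes admissibility explicit. Call an ind-object $Q$ *$\Gamma$-flat* if $M\mapsto\Gamma(M\otimes Q)$ is exact.

**Theorem 3.** *Let $(\mathcal T,F)$ be a base and $A$ a central simple algebra in $\operatorname{Ind}\mathcal T$.*

1. *If $\Gamma$ is exact, then $A$ is admissible and $L(A)=\Gamma(A)$.*
2. *If $A$ is finite-dimensional, then it is admissible if and only if $\Gamma$ is exact.*
3. *$A$ is admissible with $L(A)$ unital if and only if $A$ is unital and $\Gamma$-flat. In that case $L(A)=\Gamma(A)$.*
4. *Let $G$ be of finite type, $\mathcal T=\operatorname{Rep}H$, and $d\ge\max(1,\dim G/H)$. The following are equivalent:*
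   * *(a) $A$ is admissible;*
   * *(b) $A^{\otimes d}$ is $\Gamma$-flat;*
   * *(c) some $\Gamma$-flat $H$-module has a nonzero $H$-map to $A$.*

   *If $G$ is also linearly reductive, these hold if and only if $\operatorname{Hom}_H(\mathcal O(H),A)\ne0$.*

For $G$ of finite type, $\operatorname{ind}_H^G$ is exact precisely when $G/H$ is affine [CPS, Ob].

The method of [ABFP] and [El] recovers $A$ by specializing the centroid. This cannot work in general. Section 7 gives $G$-simple algebras with centroid $k$ that are not simple, and admissible $A$ with $L(A)\ne\Gamma(A)$. We instead recover $\mathcal T$ from the equivariant sub-bimodules of the modules $V\otimes B$. The key step is an exterior power argument in the spirit of Chevalley's theorem on stabilizers.

## 2. Preliminaries

Let $(\mathcal T,F)$ be a base and $\omega$ a fibre functor over a field $K$. The tensor isomorphisms between $\omega F$ and $V\mapsto V_K$ form a torsor [DM, Theorem 3.2]. After enlarging $K$, we may therefore identify $\omega FV=V_K$. We always make such a choice.

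Objects of $\mathcal T$ have finite length, and every ind-object is the directed union of its subobjects in $\mathcal T$. The functor $\omega$ is exact and faithful on $\operatorname{Ind}\mathcal T$. Equalities of morphisms, and factorizations through subobjects or quotients, can thus be checked on *fibres*, that is, after applying $\omega$.

The counit $F\Gamma(M)\to M$ gives a $k$-linear map $\mathrm{ev}:\Gamma(M)\to\omega M$. For induced modules it is evaluation at $1$. We use three formal properties of the adjunction.

* **(Γ1)** $G$-maps $E\to\Gamma(M)$ correspond to morphisms $FE\to M$. Such a map is therefore determined by its composite with $\mathrm{ev}$. It lands in $\Gamma(M')$, for a subobject $M'\subseteq M$, if that composite lands in $\omega M'$. Also $\Gamma(\mathbf 1)^G=\operatorname{End}(\mathbf 1)=k$.
* **(Γ2)** There are natural, associative and symmetric $G$-maps $\cup:\Gamma(M)\otimes\Gamma(M')\to\Gamma(M\otimes M')$ with $\mathrm{ev}(s\cup s')=\mathrm{ev}(s)\otimes\mathrm{ev}(s')$.
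* **(Γ3)** The natural map $V\otimes\Gamma(M)\to\Gamma(FV\otimes M)$ is an isomorphism for every $G$-module $V$.

For finite-dimensional $V$, (Γ3) follows from duality. The general case follows because $\Gamma$ commutes with filtered colimits.

Call a $G$-submodule $I\subseteq\Gamma(M)$ *full* if $\mathrm{ev}(I)$ spans $\omega M$ over $K$. Equivalently, $FI\to M$ is an epimorphism.

**Lemma 2.1.** *Let $\bar A$ be a central simple $K$-algebra and $U$ a $K$-vector space. Every subspace of $U\otimes_K\bar A$ stable under left and right multiplication by $\bar A$ equals $W\otimes_K\bar A$ for a unique $W\subseteq U$.*

*Proof.* The algebra $\bar A$ is a simple module over its multiplication algebra, with endomorphism ring $K$. The assertion is the usual description of the submodules of an isotypic semisimple module. ∎

**Lemma 2.2.** *Let $X\in\mathcal T$, $0\neq M\in\operatorname{Ind}\mathcal T$, and $W\subseteq\omega X$. If $W\otimes\omega M$ is the fibre of a subobject $Z\subseteq X\otimes M$, then $W$ is the fibre of a subobject of $X$.*

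*Proof.* Choose $0\ne M_0\subseteq M$ in $\mathcal T$. The image of the contraction $\big(Z\cap(X\otimes M_0)\big)\otimes M_0^*\to X$ has fibre $W$. ∎

In a $G$-algebra, the ideal generated by a $G$-submodule is $G$-stable, since it is a sum of images of $G$-maps. Thus a $G$-simple algebra $B$ is generated as an ideal by any nonzero finite-dimensional $G$-submodule. Also $BB=B$.

## 3. From an admissible triple to a $G$-central-simple algebra

Fix an admissible triple. Write $R=\Gamma(A)$, $S=S(A)$ and $\bar A=\omega A$.

Each map $W\otimes A\to A$ in the definition of $S$ commutes with multiplication by $A$ on both sides. Hence $S$ is a $G$-ideal of $R$.

A nonzero $G$-ideal of a full $G$-subalgebra of $R$ is full, because by (Γ1) its values span a nonzero ideal of $\bar A$. In particular $S$ is full. Products of full submodules are full, because $\bar A\bar A=\bar A$.

**Lemma 3.1.** *Let $M'\to M$ be an epimorphism in $\operatorname{Ind}\mathcal T$. For $t\in\Gamma(M)$ and $s\in S$, the element $t\cup s$ lifts to $\Gamma(M'\otimes A)$.*

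*Proof.* Choose a finite-dimensional $G$-submodule $E\subseteq\Gamma(M)$ containing $t$. The morphism $FE\to M$ gives $u:\mathbf 1\to FE^*\otimes M$. Pull back the epimorphism $FE^*\otimes M'\to FE^*\otimes M$ along $u$. Some subobject $W\in\mathcal T$ of the pullback maps onto $\mathbf 1$.

By the definition of $S$, the element $s$ lifts to $\Gamma(W\otimes A)$. This lift has an image in
$$\Gamma(FE^*\otimes M'\otimes A)=\operatorname{Hom}_k(E,\Gamma(M'\otimes A)).$$
That image lifts $\Gamma(u\otimes1)(s)$, which is the map $e\mapsto e\cup s$. Evaluate at $t$. ∎

**Proposition 3.2.** *$L(A)$ is $G$-simple and is the smallest nonzero $G$-ideal of $R$.*

*Proof.* Let $I\subseteq R$ be any full $G$-submodule. Apply Lemma 3.1 to $FI\to A$ and use (Γ3). For $r\in R$ and $s\in S$ we obtain
$$r\cup s=\sum_i x_i\cup r_i\qquad\text{with }x_i\in I,\ r_i\in R. \tag{1}$$
Applying the multiplication of $A$ and its opposite gives
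$$RS\subseteq IR,\qquad SR\subseteq RI. \tag{2}$$
Taking $I=S$ shows that $J:=RS$ equals $SR$. Since $J\subseteq S$, it follows that $J$ is a $G$-ideal of $R$. It is full.

If $I\subseteq S$ is full, then (2) gives $J\subseteq RI\subseteq RS=J$. In particular $R(SS)=J$.

Now let $I$ be any full submodule again. Take the cup product of (1) with $s'\in S$, and apply $a\otimes b\otimes c\mapsto a(bc)$. This gives $r(ss')=\sum_i x_i(r_is')$. Hence
$$J=R(SS)\subseteq IJ\qquad\text{for every full }I. \tag{3}$$
With $I=S$ we get $J\subseteq SJ\subseteq SS\subseteq RS=J$, so $J=L(A)$.

A nonzero $G$-ideal $I$ of either $R$ or $J$ is full. By (3), $J\subseteq IJ\subseteq I$. Finally $JJ\ne0$, since $JJ$ is full. ∎

**Lemma 3.3.** *$\Gamma(W\otimes A)$ is full for every $W\in\mathcal T$.*

*Proof.* The property passes to quotients of $W$, so assume $W\subseteq FV$. Coevaluation gives $t\in\Gamma(W^*\otimes W)$ with $\mathrm{ev}(t)=\mathrm{id}$. Apply Lemma 3.1 to the epimorphism $FV^*\otimes W\to W^*\otimes W$. For $s\in S$, it lifts $t\cup s$ to some $\sum_i\xi_i\otimes y_i\in V^*\otimes\Gamma(W\otimes A)$. Then
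$$w\otimes\mathrm{ev}(s)=\sum_i\xi_i(w)\,\mathrm{ev}(y_i)\qquad(w\in\omega W).$$
The elements on the left span $\omega W\otimes\bar A$, because $S$ is full. ∎

**Proposition 3.4.** *The centroid of $B=L(A)$ is isomorphic to $\Gamma(\mathbf 1)$ as a $G$-algebra. In particular $B$ is $G$-central-simple.*

*Proof.* We first make $C(B)$ a $G$-module. Let $k'$ be a commutative $k$-algebra, and expand an element of $C_{k'}(B\otimes k')$ in a $k$-basis of $k'$. Its coefficients lie in $C(B)$. Almost all of them vanish on a finite set of ideal generators of $B$, and hence vanish. So $C_{k'}(B\otimes k')=C(B)\otimes k'$. Conjugation therefore makes $C(B)$ a $G$-module, and $C(B)\otimes B\to B$ is a $G$-map.

The algebra $\Gamma(\mathbf 1)$ acts on $R$ by centroid elements. It preserves $B$, because $B=BB$ is an ideal of $R$. This gives a map of $G$-algebras $\Gamma(\mathbf 1)\to C(B)$. We construct its inverse.

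Let $P$ be the kernel of the surjection $B_K\to\bar A$. For $c\in C(B)$ we have $c(P)B_K+B_Kc(P)\subseteq P$. Since $\bar A$ has zero annihilator, $c(P)\subseteq P$. Thus $c$ induces an element of the centroid of $\bar A$, which is a scalar $\rho(c)\in K$:
$$\mathrm{ev}(cb)=\rho(c)\,\mathrm{ev}(b).$$

Choose a nonzero finite-dimensional $G$-submodule $V\subseteq B$, and let $A_0\neq0$ be the image of $FV\to A$. By the displayed formula, $FC(B)\otimes FV\to A$ factors through a morphism $FC(B)\otimes A_0\to A_0$. Its transpose $FC(B)\to A_0\otimes A_0^*$ has fibre $c\mapsto\rho(c)\,\mathrm{id}$, so it factors through $\mathbf 1\subseteq A_0\otimes A_0^*$.

We obtain a $G$-map $\theta:C(B)\to\Gamma(\mathbf 1)$ with $\mathrm{ev}\circ\theta=\rho$. By (Γ1), $\theta(c)b=cb$ for all $c$ and $b$, and the composite $\Gamma(\mathbf 1)\to C(B)\to\Gamma(\mathbf 1)$ is the identity. Finally $C(B)^G=\Gamma(\mathbf 1)^G=k$. ∎

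This proves Theorem 1(1).

## 4. From a $G$-central-simple algebra to an admissible triple

Let $B$ be $G$-central-simple. A *specialization* of $B$ is a $k$-algebra map $\varphi:B\to\bar A$, where $\bar A$ is central simple over a field $K\supseteq k$ and is spanned over $K$ by $\varphi(B)$.

Specializations exist. Since $B$ is finitely generated as an ideal, it has a maximal ideal. The quotient is simple because $BB=B$, and it is central simple over its centroid.

Fix a specialization $\varphi$. Its kernel is a proper ideal, so it contains no nonzero $G$-submodule.

### 4.1. Special subspaces

For $V\in\operatorname{Rep}G$, let $\mathcal N(V)$ be the set of $G$-submodules of $V\otimes B$ that are stable under left and right multiplication by $B$ on the second factor. This set does not depend on $\varphi$.

By Lemma 2.1, each $N\in\mathcal N(V)$ determines a subspace $[N]=[N]_\varphi\subseteq V_K$ by
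$$K\cdot(1\otimes\varphi)(N)=[N]\otimes_K\bar A .$$
Call the subspaces $[N]$ *special*.

Any $G$-submodule $N_0\subseteq V\otimes B$ generates, under multiplication by $B$, a member $N$ of $\mathcal N(V)$. Then $[N]$ is the least $W$ with $(1\otimes\varphi)N_0\subseteq W\otimes\bar A$.

We have
$$[N]=0\iff N=0. \tag{4}$$
Indeed, if $[N]=0$, the image of the contraction $V^*\otimes N\to B$ is a $G$-submodule of $\ker\varphi$, and hence is zero.

**Lemma 4.1.** *The subspaces $0$ and $V_K$ are special. Special subspaces are closed under sums, tensor products, annihilators, intersections, and images and preimages under $G$-maps.*

*If $\varphi'$ is another specialization, then $[N]_\varphi\mapsto[N]_{\varphi'}$ is a well-defined bijection that preserves inclusions and all these operations.*

*Proof.* We realize each operation on the sets $\mathcal N(V)$ without reference to $\varphi$.

Clearly $[V\otimes B]=V_K$ and $[N+N']=[N]+[N']$. Also $[(f\otimes1)N]=f_K[N]$ for a $G$-map $f$.

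For $N\in\mathcal N(V)$ and $N'\in\mathcal N(V')$, let $N*N'\in\mathcal N(V\otimes V')$ be generated by the image of $N\otimes N'$ under
$$(v\otimes b)\otimes(v'\otimes b')\mapsto v\otimes v'\otimes bb'.$$
Since $\bar A\bar A=\bar A$, we have $[N*N']=[N]\otimes[N']$. Define $N^{*0}=k\otimes B$ and $N^{*(j+1)}=N^{*j}*N$.

By (4), $r=\dim_K[N]$ is the largest integer for which $N^{*r}$ has nonzero image in $\bigwedge^rV\otimes B$. So $r$ is independent of $\varphi$. The inclusion $[N]\subseteq[N']$ holds exactly when $\dim[N+N']=\dim[N']$, so it too is independent of $\varphi$. This gives the bijection.

For annihilators, consider the $G$-map
$$\delta:(V^*)^{\otimes(r+1)}\otimes V^{\otimes r}\to V^*,\qquad \delta(f_0,\dots,f_r,v_1,\dots,v_r)(v_0)=\det\big(f_i(v_j)\big)_{0\le i,j\le r}.$$
We claim that if $W\subseteq V_K$ has dimension $r$, then $\delta$ maps $(V_K^*)^{\otimes(r+1)}\otimes W^{\otimes r}$ onto $W^\perp$. The image lies in $W^\perp$ because any $r+1$ vectors of $W$ are dependent. To obtain a given $f_0\in W^\perp$, take a basis $v_1,\dots,v_r$ of $W$ and functionals $f_1,\dots,f_r$ dual to it.

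Thus $[N]^\perp$ is obtained from $[N]$ by tensor products and an image, in a way independent of $\varphi$. Finally,
$$W\cap W'=(W^\perp+W'^\perp)^\perp,\qquad f^{-1}(W)=\big(f^t(W^\perp)\big)^\perp .\qquad∎$$

**Lemma 4.2.**

1. *If $N\in\mathcal N(V\oplus k)$ and $[N]$ projects onto $K$, then $N$ projects onto $k\otimes B=B$.*
2. *If the line $K(1,\lambda)\subseteq(k\oplus k)_K$ is special, then $\lambda\in k$.*
3. *For a finite-dimensional $G$-submodule $V\subseteq B$, the kernel $P_V$ of $\varphi_K:V_K\to\bar A$ is special. It corresponds under Lemma 4.1 to the analogous kernel for $\varphi'$.*

*Proof.* (1) The projection is a nonzero $G$-ideal of $B$.

(2) Let $[N]=K(1,\lambda)$. The first projection $N\to B$ is surjective by (1) and injective by (4). So $N$ is the graph of an equivariant centroid element. This is a scalar in $k$, and it equals $\lambda$.

(3) The canonical element of $V^*\otimes V\subseteq V^*\otimes B$ is $G$-invariant. The member $N$ of $\mathcal N(V^*)$ that it generates satisfies $[N]=P_V^\perp$, for every specialization. ∎

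### 4.2. The base attached to $B$

Define a category $\mathcal T_\varphi$. Its objects are triples $X=(V,W,U)$ with $V\in\operatorname{Rep}G$ and $U\subseteq W\subseteq V_K$ special. Put $\omega X=W/U$. A morphism $X\to X'$ is a $K$-linear map $f:W/U\to W'/U'$ whose *graph*
$$Z_f=\{(w,w')\in W\oplus W':f(w+U)=w'+U'\}$$
is special. Put $FV=(V,V_K,0)$.

**Proposition 4.3.** *$(\mathcal T_\varphi,F)$ is a base with fibre functor $\omega$. The fibres of the subobjects of $FV$ are exactly the special subspaces of $V_K$.*

*Proof.* By Lemma 4.1, a subspace is special if it is defined by existential quantifiers and finitely many conditions of the form "a given $G$-map sends the variables into a given special subspace". For example,
$$Z_{f'f}=\{(w,w''):\exists w'\ \ (w,w')\in Z_f,\ (w',w'')\in Z_{f'}\}.$$
In this way composites and $k$-linear combinations of morphisms are morphisms. So is the map induced by a $G$-map $V\to V'$ carrying $W$ into $W'$ and $U$ into $U'$. Direct sums are formed componentwise.

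A morphism $f$ has kernel $(V,\{w:(w,0)\in Z_f\},U)$ and cokernel $(V',W',\mathrm{pr}_2Z_f)$. The universal properties hold because factoring a map through either object does not change its graph. The inverse of a bijective morphism is a morphism. Hence $\mathcal T_\varphi$ is abelian, and $\omega$ is exact and faithful. The image of a morphism $f$ into $FV$ has the special fibre $\mathrm{pr}_2Z_f$, which gives the assertion about subobjects.

Define
$$X\otimes X'=(V\otimes V',\ W\otimes W',\ U\otimes W'+W\otimes U'),\qquad X^*=(V^*,U^\perp,W^\perp).$$
For $f:X\to X'$, the graph of $f\otimes1_{X''}$ is $Z_f\otimes W''+(W\oplus W')\otimes U''$, which is special. The associativity, symmetry and unit constraints, and the evaluation $X^*\otimes X\to\mathbf 1$, are induced by $G$-maps. The graph of coevaluation is
$$\{(c,\tau)\in K\oplus(W\otimes U^\perp):\ \tau-c\,\mathrm{id}_V\in U\otimes V_K^*+V_K\otimes W^\perp\},$$
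which is special. The coherence and duality identities hold because they hold on fibres.

Lemma 4.2(2) gives $\operatorname{End}(\mathbf 1)=k$. By construction $F$ is an exact tensor functor, and every object is a subquotient of some $FV$. ∎

Let $A_\varphi$ be the colimit of the objects $(V,V_K,P_V)$, as $V$ runs over the finite-dimensional $G$-submodules of $B$. The product maps $V\otimes V'\to VV'$ make $A_\varphi$ an algebra, with $\omega A_\varphi=\bar A$.

**Lemma 4.4.** *Up to equivalence, $(\mathcal T_\varphi,F,A_\varphi)$ is independent of $\varphi$.*

*Proof.* A subspace $Z\subseteq W\oplus W'$ is the graph of a map $W/U\to W'/U'$ exactly when
$$\mathrm{pr}_1Z=W,\qquad U\oplus0\subseteq Z,\qquad Z\cap(0\oplus V'_K)=0\oplus U'.$$
These conditions and all the constructions above use only inclusions, the operations of Lemma 4.1, and the subspaces $P_V$. The bijection of Lemma 4.1 preserves all of them, by that lemma and Lemma 4.2(3). ∎

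**Proposition 4.5.** *$A_\varphi$ is admissible, and $B\cong L(A_\varphi)$.*

*Proof.* Write $A=A_\varphi$. The morphism $FB\to A$ gives a map of $G$-algebras $B\to\Gamma(A)$ whose composite with $\mathrm{ev}$ is $\varphi$. It is nonzero, hence injective. Regard $B$ as a subalgebra of $\Gamma(A)$.

*Step 1: $B\subseteq S(A)$.* Let $p:X\to\mathbf 1$ be an epimorphism, with $X=(V,W,U)$. Write $Z_p=[N]$ with $N\in\mathcal N(V\oplus k)$, and put $Y=(V\oplus k,Z_p,0)$. The projection $Y\to\mathbf 1$ factors through $p$.

By (Γ1) and (Γ3), $N\subseteq\Gamma(Y\otimes A)$. By Lemma 4.2(1), $N$ projects onto $B$. So every element of $B$ lifts to $\Gamma(Y\otimes A)$, and hence to $\Gamma(X\otimes A)$.

Thus $A$ is admissible, and $B=BB\subseteq L(A)$.

*Step 2: $B$ is an ideal of $\Gamma(A)$.* Let $E\subseteq\Gamma(A)$ be a finite-dimensional $G$-submodule. Choose a finite-dimensional $G$-submodule $V\subseteq B$ with $\mathrm{ev}(E)\subseteq\varphi_K(V_K)$. Consider
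$$Z=\{(\tau,c)\in\operatorname{Hom}(E,V)_K\oplus K:\ \varphi_K\circ\tau=c\cdot\mathrm{ev}_K\text{ on }E_K\}.$$
It is the fibre of the kernel of a morphism $F(\operatorname{Hom}(E,V)\oplus k)\to FE^*\otimes A$. So it is special, say $Z=[N]$. It projects onto $K$ by the choice of $V$.

Consider the $G$-map
$$E\otimes N\to\Gamma(A),\qquad e\otimes\Big(\sum_i\tau_i\otimes b_i,\ b\Big)\mapsto eb-\sum_i\tau_i(e)\,b_i .$$
Its composite with $\mathrm{ev}$ vanishes, because $(1\otimes\varphi)N\subseteq Z\otimes\bar A$. By (Γ1) the map is zero. By Lemma 4.2(1), every $b\in B$ is the last coordinate of an element of $N$. Hence $EB\subseteq VB\subseteq B$. The same argument with the opposite product gives $BE\subseteq B$.

So $B$ is a nonzero $G$-ideal of $\Gamma(A)$ contained in $L(A)$. Proposition 3.2 gives $B=L(A)$. ∎

This proves Theorem 1(2).

## 5. Uniqueness

**Proposition 5.1.** *Let $(\mathcal T,F,A)$ be admissible. Put $B=L(A)$ and $\varphi=\mathrm{ev}|_B$. Then the special subspaces of $V_K$ are exactly the fibres of the subobjects of $FV$ in $\mathcal T$. Moreover $(\mathcal T_\varphi,F,A_\varphi)$ is equivalent to $(\mathcal T,F,A)$.*

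*Proof.* Since $B$ is full, $\varphi$ is a specialization. For $N\in\mathcal N(V)$, the image of $FN\to FV\otimes A$ has fibre $[N]\otimes\bar A$. By Lemma 2.2, $[N]$ is the fibre of a subobject of $FV$.

Conversely, let $W\subseteq FV$. Inside $V\otimes\Gamma(A)$ put
$$N=\Gamma(W\otimes A)\cap(V\otimes B)\in\mathcal N(V).$$
Since $B$ is an ideal of $\Gamma(A)$, the module $N$ contains $\Gamma(W\otimes A)\cdot B$. Both factors are full, the first by Lemma 3.3. Hence $[N]=\omega W$.

Send each object $(V,W,U)$ of $\mathcal T_\varphi$ to the corresponding subquotient of $FV$ in $\mathcal T$. For $X,X'\in\mathcal T$, a linear map $\omega X\to\omega X'$ comes from a morphism exactly when its ordinary graph is the fibre of a subobject of $X\oplus X'$. Indeed, such a subobject projects isomorphically onto $X$.

We therefore obtain a fully faithful tensor functor $\mathcal T_\varphi\to\mathcal T$, compatible with $F$ and $\omega$. It is essentially surjective by the definition of a base. It takes $A_\varphi$ to the image of the algebra morphism $FB\to A$, which is $A$. ∎

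**Proof of Theorem 1(3).** Equivalent triples clearly give isomorphic algebras. Conversely, if $L(A)\cong L(A')$, the two evaluation maps are specializations of one $G$-central-simple algebra. Apply Proposition 5.1 and Lemma 4.4. ∎

**Proof of Theorem 2.** (1) Let $\varphi:B\to B/P$ be a specialization with $K=k$. Suppose that the special subspaces are exactly the $H$-submodules, for some closed subgroup $H$. We claim that $H$ equals $H_1:=\operatorname{Stab}_G(P)$.

Each $P_V=P\cap V$ is special, so $H\subseteq H_1$. On the other hand, $\varphi$ is $H_1$-equivariant. Lemma 2.2, applied in $\operatorname{Rep}H_1$, shows that every special subspace is $H_1$-stable. By local finiteness, $H_1$ stabilizes every $H$-submodule of every $G$-module. In particular it stabilizes the ideal of $H$ in $\mathcal O(G)$ under translation. This forces $H_1\subseteq H$ and proves the claim.

If $B=L_H^G(A)$, then $\mathrm{ev}:B\to A$ is a surjective $H$-map. By Proposition 5.1 and the claim, $(H,A)$ has the stated form.

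Conversely, let $B/P$ be central simple over $k$, with quotient map $\varphi$. Then $\mathcal T_\varphi$ has a fibre functor over $k$ extending that of $\operatorname{Rep}G$. Tannaka duality identifies $F$ with restriction along a homomorphism $H\to G$ [DM, 2.9 and 2.11]. This homomorphism is a closed immersion, because every object is a subquotient of some $FV$ [DM, 2.21(b)]. By Proposition 4.3 and the claim, $H=\operatorname{Stab}_G(P)$. By Proposition 4.5, $B\cong L_H^G(B/P)$.

(2) By Theorem 1(3), we must show that similarity of pairs is equivalence of triples.

Given $T$, the functor $T\times^H-$ is a tensor equivalence $\operatorname{Rep}H\to\operatorname{Rep}H'$. For a $G$-module $V$, the map $(t,v)\mapsto tv$ identifies $T\times^HV$ with $V$. So similar pairs give equivalent triples.

Given an equivalence $\Phi$, put $T=\underline{\operatorname{Isom}}^\otimes(\omega_H,\omega_{H'}\Phi)$, where $\omega_H$ and $\omega_{H'}$ are the forgetful functors. By [DM, Theorem 3.2], $T$ is a right $H$-torsor and a left $H'$-torsor, and $\Phi\cong T\times^H-$. Restricting isomorphisms to $\operatorname{Rep}G$ gives a morphism $T\to G$ that is equivariant on both sides. Over a field where $T$ has a point, this morphism is the inclusion of a coset of $H$. It is therefore a closed immersion, and the pairs are similar.

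(3) We use two known facts about an algebraically closed field $k$:

* Every Tannakian category over $k$ has a fibre functor over $k$. This is due to Deligne; see [Co].
* Every torsor under an affine group scheme over $k$ has a $k$-point [Wi, Theorem 1.1].

By these facts we can take $K=k$ in Section 2. Thus every $L(A)$ has a central simple quotient over $k$. Theorem 1(2) and part (1) now give surjectivity. Every $T$ in part (2) has a $k$-point, so similarity is conjugacy. ∎

## 6. Admissibility

**Proof of Theorem 3(1).** If $\Gamma$ is exact, then $S(A)=\Gamma(A)$ for every $A$. In particular the algebra $\mathbf 1$ is admissible. By Lemma 3.3, $\Gamma(W)$ is full for all $W\in\mathcal T$, and hence for all ind-objects.

So $R=\Gamma(A)$ is nonzero and $FR\to A$ is an epimorphism. Apply $\Gamma$ to the epimorphism $FR\otimes A\to A\otimes A\to A$. By (Γ3) this gives $RR=R$. ∎

**Proof of Theorem 3(2).** One direction is part (1). For the other, let $A\in\mathcal T$ be admissible. Since $A^*$ is a quotient of $A^*\otimes A^*\otimes A$, Lemma 3.3 shows that $\Gamma(A^*)$ is full. So there are $s\in S(A)$ and $t\in\Gamma(A^*)$ whose contraction $\langle s,t\rangle\in\Gamma(\mathbf 1)$ is nonzero.

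For any epimorphism $W\to\mathbf 1$, lift $s$ to $\Gamma(W\otimes A)$ and contract with $t$. This lifts $\langle s,t\rangle$ to $\Gamma(W)$. Hence $\mathbf 1$ is admissible.

By Proposition 3.2, $L(\mathbf 1)$ is a nonzero, finitely generated, idempotent ideal of the commutative ring $\Gamma(\mathbf 1)$. It is therefore generated by an idempotent $e$. As the identity of the $G$-algebra $L(\mathbf 1)$, the element $e$ is invariant. Since $\Gamma(\mathbf 1)^G=k$, we get $e=1$.

Thus $1\in S(\mathbf 1)$. Lemma 3.1 with $s=1$ shows that $\Gamma$ preserves epimorphisms. Being a right adjoint, $\Gamma$ is then exact. ∎

**Proof of Theorem 1(4).** Generators of $L(A)$ over $\Gamma(\mathbf 1)$ evaluate to a $K$-spanning set of $\bar A$. This gives one direction.

If $A$ is finite-dimensional, then $\Gamma$ is exact and $L(A)=\Gamma(A)$, by the two parts just proved. Choose an epimorphism $FV\to A$ with $V$ finite-dimensional. It gives a surjection of $\Gamma(\mathbf 1)$-modules $V\otimes\Gamma(\mathbf 1)\to L(A)$. ∎

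**Proof of Theorem 3(3).** If $A$ is unital and $\Gamma$-flat, then $S(A)=\Gamma(A)$ is a nonzero unital algebra. So $A$ is admissible and $L(A)=\Gamma(A)$.

Conversely, let $A$ be admissible and let $e$ be an identity of $L(A)$. It is invariant, so it defines a morphism $\mathbf 1\to A$. This is a unit for $A$, because $L(A)$ is full.

Let $M'\to M$ be an epimorphism and $t\in\Gamma(M\otimes A)$. By Lemma 3.1, $t\cup e$ lifts to $\Gamma(M'\otimes A\otimes A)$. Multiplying the last two factors gives a lift of $t$ to $\Gamma(M'\otimes A)$. So $A$ is $\Gamma$-flat. ∎

**Proof of Theorem 3(4).** Write $\Gamma^i$ for the derived functors of $\Gamma=\operatorname{ind}_H^G$. We use these standard facts [Jan, I.3.7–3.10 and I.5.12].

* $\mathcal O(H)\otimes M$ is a direct sum of copies of $\mathcal O(H)$, for every $H$-module $M$.
* The injective $H$-modules are the direct summands of such sums. In particular, they remain injective after tensoring with any module.
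* $\Gamma^i=0$ for $i>\dim G/H$.

(a)⇒(b). Put $S=S(A)$. We claim that for every $H$-module $M$ and every $i\ge1$, the map
$$\Gamma^i(M\otimes S)\to\Gamma^i(M\otimes A)$$
induced by $\mathrm{ev}$ is zero.

Choose an exact sequence $0\to M\to I\to M'\to0$ with $I$ injective. The connecting map $\Gamma^{i-1}(M'\otimes S)\to\Gamma^i(M\otimes S)$ is surjective. For $i=1$, Lemma 3.1 shows that the image of $\Gamma(M'\otimes S)=\Gamma(M')\otimes S$ in $\Gamma(M'\otimes A)$ lifts to $\Gamma(I\otimes A)$. So the connecting map to $\Gamma^1(M\otimes A)$ kills it. For $i>1$, the claim follows by naturality from the claim for $M'$ in degree $i-1$.

Let $Z$ be the kernel of the surjection $S\to A$. By the claim, the connecting maps
$$\Gamma^i(M\otimes A)\to\Gamma^{i+1}(M\otimes Z)\qquad(i\ge1)$$
are injective. Applying this $d$ times gives
$$\Gamma^1(M\otimes A^{\otimes d})\hookrightarrow\Gamma^{d+1}(M\otimes Z^{\otimes d})=0 .$$
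Hence $A^{\otimes d}$ is $\Gamma$-flat.

(b)⇒(c). An iterated product $A^{\otimes d}\to A$ is surjective.

(c)⇒(a). Let $Q\to A$ be nonzero, with $Q$ $\Gamma$-flat. The image of $\Gamma(Q)$ in $\Gamma(A)$ lies in $S(A)$. So it suffices to show that $\mathrm{ev}\,\Gamma(Q)=Q$. Consider
$$\mathcal O(G)\otimes\Gamma(Q)=\Gamma(\mathcal O(G)\otimes Q)\to\Gamma(\mathcal O(H)\otimes Q)\xrightarrow{\ \mathrm{ev}\ }\mathcal O(H)\otimes Q .$$
The first arrow is surjective by $\Gamma$-flatness. The second is surjective because $\mathcal O(H)\otimes Q$, being a sum of copies of $\mathcal O(H)$, is a quotient of a $G$-module. The composite has image $\mathcal O(H)\otimes\mathrm{ev}\,\Gamma(Q)$. Hence $\mathrm{ev}\,\Gamma(Q)=Q$.

Finally, injective modules are $\Gamma$-flat, since tensoring with one splits every short exact sequence. Conversely, let $G$ be linearly reductive and $Q$ be $\Gamma$-flat. Then
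$$M\mapsto\Gamma(M^*\otimes Q)^G=\operatorname{Hom}_H(M,Q)$$
is exact on $\operatorname{Rep}H$. By local finiteness and Zorn's lemma, $Q$ is injective. So in this case (c) is equivalent to $\operatorname{Hom}_H(\mathcal O(H),A)\neq0$. ∎

## 7. Examples

**7.1. Gradings.** Let $G=D(\Lambda)$. Its closed subgroups are the groups $H=D(\Lambda/\Delta)$, and $\operatorname{ind}_H^G$ is the exact functor $L_\pi$. So every central simple $H$-algebra is admissible, and $L_H^G(A)=L_\pi(A)$ has centroid $k[\Delta]$.

The torsors $T$ are the fibres of $D(\Lambda)\to D(\Delta)$ over the characters $\Delta\to k^\times$. The algebras $T\times^HA$ are the character twists of [ABFP]. Theorem 2 and Theorem 1(4) thus specialize to the Correspondence Theorem, whose split centroid hypothesis is equivalent to the existence of a central simple quotient over $k$. Theorem 1 also covers the algebras with nonsplit centroid classified in [El].

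**7.2. Every smooth subgroup occurs.** Let $k$ be algebraically closed, and let $H\subseteq G$ be smooth groups of finite type. Let $A=\mathcal O(H)\rtimes H(k)$ be the skew group ring for right translation. Let $H$ act by left translation on $\mathcal O(H)$ and trivially on the group elements.

This algebra is central simple, by the usual argument for skew group rings. For $h\ne1$, the functions $f-h\cdot f$ have no common zero. So $\mathcal O(H)$ is its own centralizer in $A$, and the centre of $A$ is $k$. In a nonzero ideal, choose $\sum f_hh$ with the fewest nonzero terms and with $f_1\ne0$. Its commutators with $\mathcal O(H)$ are shorter, so they vanish. The ideal therefore meets $\mathcal O(H)$ in a nonzero translation-invariant ideal, which contains $1$.

The algebra $A$ is unital, and it is injective as an $H$-module. By Theorem 3(3) it is admissible, and
$$L_H^G(A)=\mathcal O(G)\rtimes H(k),\qquad C\big(L_H^G(A)\big)=\mathcal O(G/H).$$

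Take $G=\mathrm{SL}_2$ and $H$ a Borel subgroup. This algebra is $G$-simple with centroid $k$. It is not simple, since restriction of functions to $H$ has a nonzero kernel. In contrast, a graded-simple algebra whose centroid is a field is simple [ABFP, Lemma 4.2.2].

**7.3. The induced algebra can be too large.** Let $\operatorname{char}k=0$, $G=\mathrm{SL}_2$ and $H=\mathbb G_a$. Let $A_0=k\langle x,y\rangle/(yx-xy-1)$ be the Weyl algebra. The derivation $D=[y,-]$ is locally nilpotent and surjective, with kernel $k[y]$. Let $H$ act by $\exp(tD)$. As an $H$-module, $A_0$ is a direct sum of copies of $\mathcal O(H)$.

Let $A$ be this $H$-module with the product $a\circ b=D(ab)$.

The algebra $A$ is simple. A nonzero ideal is stable under $a\mapsto a\circ1=Da$, so it contains some $0\ne p\in k[y]$. It then contains $p\circ A=pA_0$, and hence $D(A_0pA_0)=A_0$.

The algebra $A$ is central. For $c\in C(A)$, put $z=c(1)$. Then $c(Da)=D(az)=D(za)$ for all $a$. Taking $a=1$ gives $Dz=0$, so $c(Da)=(Da)z=z(Da)$. Since $D$ is surjective, $z$ is central in $A_0$, and $c$ is a scalar.

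By Theorem 3(4), $A$ is admissible. Every product in $\Gamma(A)$ lies in the image of the $G$-map $\Gamma(D)$. By complete reducibility, the $G$-invariants of that image are $D(A^H)=0$. But $\Gamma(A)^G=A^H=k[y]$. Hence $L_H^G(A)\ne\operatorname{ind}_H^GA$, and the induced algebra is not $G$-simple.
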